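\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Sublinear harmonic functions for incompressible drifts]
{On sublinear harmonic functions for \\ stationary incompressible drifts}
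\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines the critical exponent in the Liouville theorem for the operators
$\Delta-b\cdot\nabla$, where $b$ is a smooth, bounded, divergence-free stationary random field
on $\R^d$ with $d\ge3$. By the entropy method, solutions of growth $o(|y|^{1/2})$ are constant.
We construct an ergodic drift admitting a nonconstant solution that has a stationary,
square-integrable gradient and is $O(|y|^{1/2+\eps})$ for every $\eps>0$.

In every dimension $d\ge2$, we also construct arbitrarily small drifts of mean zero that admit
nonconstant sublinear solutions. Thus stationarity, ergodicity and incompressibility imply neither
the sublinear Liouville property nor the uniqueness of correctors.
\end{abstract}

\maketitle

\section{Introduction}

Diffusion in an incompressible random flow is one of the basic nonreversible models of stochastic
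homogenization; see, e.g., \cite{Oel,AM,KT,Feh}. As in the reversible theory, its large-scale
behavior is studied through correctors. The uniqueness of correctors amounts to a Liouville
property, namely that harmonic functions of sublinear growth are constant.

To be explicit, by a \emph{drift} we mean a smooth divergence-free vector field $b$ on $\R^d$ that
is bounded together with each of its derivatives. For a random drift, these bounds are required to
be deterministic. A function $u$ is \emph{$b$-harmonic} if
\begin{equation}\label{eq:main}
  L_bu:=\Delta u-b\cdot\nabla u=0\qquad\text{on }\R^d .
\end{equation}
A random pair $(b,u)$ with $u(0)=0$ is called \emph{stationary} (resp.\ \emph{ergodic}) if its law
is invariant (resp.\ ergodic) under the maps $(b,u)\mapsto(b(y+\cdot),u(y+\cdot)-u(y))$,
$y\in\R^d$.

The difference $u$ of two correctors is $b$-harmonic and has a stationary gradient of mean zero.
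Since $b\cdot\nabla$ is skew-symmetric, formally testing \eqref{eq:main} against $u$ gives
$\E|\nabla u(0)|^2=0$. However, $u$ itself need not be stationary, and this computation has been
justified only under additional hypotheses on $b$. We consider two questions: whether such
hypotheses are needed and, if so, how slowly a nonconstant $b$-harmonic function can grow.

\subsection{Previous work}

If $b$ is the divergence of a bounded skew-symmetric matrix field, called a stream matrix, then
\eqref{eq:main} is a uniformly elliptic equation in divergence form \cite{Osa}. Liouville theorems
for stream matrices in $\mathrm{BMO}$ were obtained in \cite{SSSZ}. The standard hypothesis in the
random setting is the existence of a stationary square-integrable stream matrix, or
$\mathcal H_{-1}$-condition, which implies a central limit theorem \cite{Oel,KT}. Under this
hypothesis, Fehrman \cite{Feh} proved the uniqueness of the corrector, answering a question of
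Avellaneda and Majda \cite{AM}. Assuming higher moments of the stream matrix, he also proved a
first-order Liouville theorem.

A second approach is the entropy method of Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY}.
It excludes nonconstant sublinear harmonic functions in stationary environments of polynomial
growth, reversible or not, provided that the walk is at most diffusive. For simple random walk on
stationary random graphs, which is reversible, Ganguly, Lee and Peres \cite{GLP} showed that this
proviso can be removed. For a general drift, only a ballistic bound is available, and the method
then gives the following result. The argument is that of \cite{BDKY}; its continuous version is
included in Appendix~\ref{sec:appendix}.

\begin{proposition}\label{prop:liouville}
Let $b$ be a stationary random drift on $\R^d$. Almost surely, every $b$-harmonic function $u$ with
$u(y)=o(|y|^{1/2})$ as $|y|\to\infty$ is constant.
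\end{proposition}

To our knowledge, it has remained open whether $o(|y|^{1/2})$ can be replaced by $o(|y|)$, even for
solutions with a stationary gradient.

\subsection{Aims and contributions}

Our main result shows that, in dimensions $d\ge3$, the exponent $1/2$ cannot be increased at all.

\begin{theorem}\label{thm:sharp}
Let $d\ge3$. There exists a stationary ergodic pair $(b,u)$ with $\E|\nabla u(0)|^2<\infty$ such
that $b$ is a random drift and, almost surely, $u$ is a nonconstant $b$-harmonic function satisfying
\[
  u(y)=O\bigl(|y|^{1/2+\eps}\bigr)\quad\text{as }|y|\to\infty,\qquad\text{for every }\eps>0 .
\]
\end{theorem}

The drift in Theorem~\ref{thm:sharp} has nonzero mean. Our second result shows that the sublinear
Liouville property also fails for small centered drifts, and in the plane.

\begin{theorem}\label{thm:plane}
Let $d\ge2$ and $\delta>0$. There exists a stationary ergodic pair $(b,u)$ with
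$\E|\nabla u(0)|^2<\infty$ such that $b$ is a random drift with $\E\,b(0)=0$ and $|b|\le\delta$ and,
almost surely, $u$ is a nonconstant $b$-harmonic function satisfying $u(y)=o(|y|)$.
\end{theorem}

In both theorems, sublinearity and the ergodic theorem give $\E\nabla u(0)=0$. Hence $\nabla u$ is a
nonzero solution of the homogeneous corrector equation. We do not determine the critical exponent
in the plane or within the class of centered drifts.

\subsection{Technical overview}

For Theorem~\ref{thm:sharp}, we take $b=(v,1)$ and regard the third coordinate as time, a device
going back to Aizenman \cite{Aiz}. The field $v$ consists of steep sawtooth shears in alternating
directions. Such shears are used to produce anomalous dissipation at small scales in
\cite{DEIJ,EL}, and a hierarchy of shears that renormalizes the diffusivity scale by scale is
constructed by Armstrong and Vicol \cite{AV}; see also \cite{BO}. The exponent $1/2$ is a
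large-scale counterpart of the Obukhov--Corrsin threshold for bounded velocities, cf.\ \cite{CCS}.

In our setting, the diffusivity is fixed and a single steady solution has to dissipate at a positive
rate per unit volume. We undo each shear after the smaller scales have acted, and repeat it with
shifted phases. The transport equation then has an explicit solution $U_0$ whose gradient has size
about $1$ on most of the space. The phases are chosen so that the time averages of the Laplacian in
Lagrangian coordinates have exactly constant coefficients. This yields $\Delta_xU_0=b\cdot\nabla w$
with $\nabla w$ small, so that $\nabla U_0$ is close in $L^2$ to the gradient of a harmonic function.

This approximation does not control the growth of the harmonic function. For that, we prove an
oscillation inequality for solutions, by comparing a solution with its compositions with symmetries
of the flow. The same inequality, applied to the Green function in an argument of Nash type
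\cite{Nash}, turns averaged bounds into pointwise ones.

Theorem~\ref{thm:plane} is simpler. It follows by iterating Taylor's dispersion mechanism \cite{Tay}
along widely separated scales.

\subsection{Organization}

Section~\ref{sec:periodic} reduces both theorems to constructions of periodic drifts.
Section~\ref{sec:cycles} constructs the drifts for Theorem~\ref{thm:sharp}, and
Section~\ref{sec:oscillation} proves the oscillation inequality. Theorems~\ref{thm:sharp}
and~\ref{thm:plane} are proven in Sections~\ref{sec:growth} and~\ref{sec:plane}. Since all objects
can be extended constantly in further variables, it suffices to treat $d=3$ and $d=2$, respectively.

\subsection*{Notation}

We write $A\lesssim B$ if $A\le CB$ with a constant $C$ that does not depend on the scale indices
$j,k,K$. For a periodic function $f$, the root mean square of $|f|$ over a period cell is denoted by
$\|f\|_{\mathrm{av}}$. Points of $\R^3$ are written as $y=(x,z)\in\R^2\times\R$, and $z$ is referred
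to as time.

\section{Periodic drifts and their stationary limits}\label{sec:periodic}

This section contains two lemmas that are common to both constructions. We will repeatedly use the
standard interior estimates: if $\Delta f\pm b\cdot\nabla f=0$ in the ball $B_2(y)$, then
\begin{equation}\label{eq:interior}
  \sup_{B_1(y)}|\nabla^nf|\le C_n\|f\|_{L^1(B_2(y))},\qquad
  \sup_{B_1(y)}|\nabla^{n+1}f|\le C_n\|\nabla f\|_{L^2(B_2(y))}
\end{equation}
for $n\ge0$, where $C_n$ depends only on $n$, $d$ and the bounds for $b$.

\begin{lemma}\label{lem:correction}
Let $b$ be a drift, $\tilde u$ a Lipschitz function and $f$ a bounded vector field, such that $b$,
$\nabla\tilde u$ and $f$ are periodic under a common lattice. If $L_b\tilde u=\dv f$, then there
exists a $b$-harmonic function $u$ such that $u-\tilde u$ is periodic and
$\|\nabla u-\nabla\tilde u\|_{\mathrm{av}}\le\|f\|_{\mathrm{av}}$.
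\end{lemma}

\begin{proof}
Since $\dv b=0$, both $b\cdot\nabla r$ and $r\,b\cdot\nabla r$ have mean zero for every periodic
$r\in H^1_{\mathrm{loc}}$. The Lax--Milgram theorem therefore gives a periodic solution of
$L_br=-\dv f$ with $\|\nabla r\|_{\mathrm{av}}\le\|f\|_{\mathrm{av}}$. The function $u=\tilde u+r$
is smooth by elliptic regularity.
\end{proof}

\begin{lemma}\label{lem:limit}
For $K\in\N$, let $b_K$ be periodic drifts with bounds independent of $K$, and let $u_K$ be
$b_K$-harmonic, with $\nabla u_K$ periodic under the same lattice as $b_K$. Let $y_K$ be uniformly
distributed in a period cell, and assume that
\begin{equation}\label{eq:nondegenerate}
  \|\nabla u_K\|_{\mathrm{av}}\le3,\qquad
  \PP\bigl(|\nabla u_K(y_K)|\ge\tfrac12\bigr)\ge\tfrac12 .
\end{equation}
Then a subsequence of $\bigl(b_K(y_K+\cdot),u_K(y_K+\cdot)-u_K(y_K)\bigr)$ converges in law, in
$C^\infty_{\mathrm{loc}}$, to a stationary pair $(b,u)$, where $b$ is a random drift and $L_bu=0$.
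For a set of ergodic components of positive measure, $\E|\nabla u(0)|^2<\infty$ and $u$ is almost
surely nonconstant.
\end{lemma}

\begin{proof}
The shifted pairs are stationary, and their laws are tight by \eqref{eq:interior} and
\eqref{eq:nondegenerate}. Stationarity, the equations and the bounds on the drift pass to the limit.
By the portmanteau theorem, $\E|\nabla u(0)|^2\le9$ and $\PP(|\nabla u(0)|\ge1/2)\ge1/2$. The last
assertion follows because the event that $u$ is nonconstant is invariant.
\end{proof}

\section{A hierarchy of reversible shears}\label{sec:cycles}

In this section, we construct periodic drifts on $\R^3$ to which Lemma~\ref{lem:limit} applies.

\subsection{Scales and profiles}

Let $k_0$ be a large integer, to be fixed in Proposition~\ref{prop:existence}. The implicit constants
in this section do not depend on $k_0$. For $k\ge1$, set
\begin{gather*}
  m_k=2^{k+k_0},\qquad \lambda_k=2^{(k+k_0)^2},\qquad \Lambda_k=\lambda_1\cdots\lambda_k,\qquad
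  \ell_k=m_k^5\lambda_k\Lambda_k^2,\\
  p_k=2m_k\ell_k,\qquad A_k=\lambda_kp_k,\qquad W_k=m_kA_k,\qquad
  T_k=2m_k^2W_k=4m_k^4\lambda_k\ell_k ,
\end{gather*}
and let $\Lambda_0=p_0=A_0=T_0=1$. All these numbers are powers of $2$. For large $k_0$, we have
\begin{equation}\label{eq:order}
  T_{k-1}\le p_k,\qquad \ell_{k+1}\ge\lambda_k^2\ell_k,\qquad
  \prod_{i\ge1}(1+\lambda_i^{-1})\le2,\qquad\prod_{i\ge1}(1-\lambda_i^{-1})\ge\tfrac34 .
\end{equation}
For fixed $k_0$ and $k\to\infty$,
\begin{equation}\label{eq:logs}
  \log_2p_k\ge k^3/3,\qquad \log(T_{k+1}/p_k)=O(k^2),\qquad T_{k-1}/p_k\to0 .
\end{equation}

Fix a smooth function $\rho:[0,1]\to[0,1]$ that vanishes near $0$ and satisfies
$\rho(t)+\rho(1-t)=1$. Let $\gamma_k(t)$ equal $\sin(\frac\pi2\rho(t))$ on $[0,1]$, equal $1$ on
$[1,m_k-1]$, and equal $\sin(\frac\pi2\rho(m_k-t))$ on $[m_k-1,m_k]$. Extend it to a smooth function
on $\R$ by $\gamma_k(t+m_k)=-\gamma_k(t)$. Then $\sum_{i=0}^{m_k-1}\gamma_k(t-i)^2=m_k-1$ for
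all $t$.

Let $g_k$ be the $p_k$-periodic primitive of $\lambda_k\gamma_k(\cdot/\ell_k)$ with mean zero. Then
\[
  |g_k|\le A_k,\qquad |g_k'|\le\lambda_k,\qquad |g_k^{(n)}|\le C_n\lambda_k\ell_k^{1-n}\quad(n\ge1).
\]
Moreover, $g_k'=\lambda_k$ on $[\ell_k,p_k/2-\ell_k]$, and $|g_k'|=\lambda_k$ outside a set of
density $2/m_k$. The \emph{profiles of level $k$} are the $2m_k$ functions
\begin{equation}\label{eq:profiles}
  g_k,\ -g_k,\ g_k(\cdot-\ell_k),\ -g_k(\cdot-\ell_k),\ \dots,\ -g_k(\cdot-(m_k-1)\ell_k).
\end{equation}
Summing over these profiles $g$ gives
\begin{equation}\label{eq:phases}
  \sum_gg'\equiv0,\qquad \sum_g(g')^2\equiv2(m_k-1)\lambda_k^2 .
\end{equation}

\subsection{Cycles}

For $k\in\Z$, let $\nu_k=(1,0)$ if $k$ is odd and $\nu_k=(0,1)$ if $k$ is even.

\begin{definition}
A \emph{$k$-cycle} is a time interval of length $T_k$ carrying a field $v(x,z)\in\R^2$, defined
recursively as follows. On a $0$-cycle, $v=0$. For $k\ge1$, a $k$-cycle consists of $2m_k$
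consecutive \emph{rounds}, one for each profile $g$, in the order \eqref{eq:profiles}. A round
consists of a \emph{window} of length $W_k$, a \emph{block} made of
\[
  N_k:=(m_k-2)W_k/T_{k-1}
\]
consecutive $(k-1)$-cycles, and a second window of length $W_k$. Let $s(z)$ pass from $0$ to $1$ in
the first window, equal $1$ in the block, and return to $0$ in the second window, the transitions
being rescaled copies of $\rho$ and $1-\rho$. In the two windows, set
\[
  v(x,z)=s'(z)\,g(x\cdot\nu_{k-1})\,\nu_k .
\]
\end{definition}

Fix $K\in\N$. We let each interval $[nT_K,(n+1)T_K]$, $n\in\Z$, be a $K$-cycle, and set
$b=b_K=(v,1)$. This is a smooth divergence-free field, periodic under $p_K\Z^2\times T_K\Z$. We have
$|v|\lesssim1/m_1$, so that $|v|\le1$ for large $k_0$, and each derivative of $v$ is bounded
uniformly in $K$. In a $k$-cycle, $v$ is invariant under translations by $p_k\Z^2$ and, if $k\ge1$,
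also by $p_{k-1}\Z\,\nu_k$.

For $1\le k\le K$ and $z$ in a round of a $k$-cycle, define the area-preserving map
\[
  \Theta_k(x)=x+s(z)\,g(x\cdot\nu_{k-1})\,\nu_k .
\]
If $z$ lies in no $k$-cycle, let $\Theta_k=\mathrm{id}$. Put
$\Psi_k=\Theta_1\circ\dots\circ\Theta_k$ and $\Psi_0=\mathrm{id}$. The dependence on $z$ is
suppressed, and all compositions are taken at fixed $z$. By induction, $\Psi_k$ is the flow of $v$
from the beginning of the current $k$-cycle to time $z$. Hence, for smooth functions $h(x,z)$,
\begin{equation}\label{eq:lagrange}
  b\cdot\nabla(h\circ\Psi_k^{-1})=(\partial_zh)\circ\Psi_k^{-1}\qquad\text{in every $k$-cycle.}
\end{equation}
By \eqref{eq:order}, we have $|D_x\Psi_k^{-1}|\le2\Lambda_k$.

\subsection{A harmonic function with nondegenerate gradient}

Define
\[
  U_K=\Lambda_K^{-1}\,x\cdot\nu_K,\qquad U_{k-1}=U_k\circ\Theta_k^{-1}\quad(1\le k\le K).
\]
The function $U_k$ does not depend on $z$ within a $k$-cycle.

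\begin{lemma}\label{lem:U}
For sufficiently large $k_0$, the following assertions hold.
\begin{enumerate}
\item[(i)] $|\nabla_xU_k|\le2\Lambda_k^{-1}$, and
$|\nabla_x^nU_k|\lesssim\Lambda_k^{-1}\ell_{k+1}^{1-n}$ for $n=2,3$.
\item[(ii)] $|\nabla_xU_0|\ge3/4$ on at least three quarters of a period cell.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound follows from \eqref{eq:order}. Put
$c_{n,k}=\Lambda_k\ell_{k+1}^{n-1}\|\nabla_x^nU_k\|_\infty$. Since
$\lambda_k\ell_k/\ell_{k+1}\le\lambda_k^{-1}$, the chain rule gives
\[
  c_{2,k-1}\lesssim1+\lambda_k^{-1}c_{2,k},\qquad
  c_{3,k-1}\lesssim1+\lambda_k^{-1}c_{2,k}+\lambda_k^{-2}c_{3,k}.
\]
As $c_{2,K}=c_{3,K}=0$, the claim follows by downward induction.

(ii) Consider the points $(x,z)$ for which $z$ lies in a $0$-cycle and, for every $k$, the current
profile of level $k$ has slope $\pm\lambda_k$ at $\Psi_k^{-1}(x)\cdot\nu_{k-1}$. Since the maps
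$\Psi_k$ preserve area, these points have density at least $1-\sum_k4/m_k\ge3/4$. At such a point,
write $(\nabla_xU_k)(\Psi_k^{-1}x)=\xi_k\nu_k+\zeta_k\nu_{k-1}$. Then $\xi_K=\Lambda_K^{-1}$,
$\zeta_K=0$, and
\[
  \xi_{k-1}=\zeta_k\pm\lambda_k\xi_k,\qquad\zeta_{k-1}=\xi_k .
\]
Inductively, $|\zeta_k|\le|\xi_k|$ and $|\xi_{k-1}|\ge(\lambda_k-1)|\xi_k|$. Thus $|\xi_0|\ge3/4$
by \eqref{eq:order}.
\end{proof}

The next lemma is the central step of the construction.

\begin{lemma}\label{lem:coboundary}
There exists a periodic Lipschitz function $w$ with $b\cdot\nabla w=\Delta_xU_0$ and
$|\nabla_xw|\lesssim1/m_1$.
\end{lemma}

\begin{proof}
The proof has three steps.

\medskip\noindent\textbf{Step 1.}
We define constant matrices $\bar a_k$, starting from the identity matrix $\bar a_0$. Once $\bar a_k$
is defined, let $\alpha_k(z)$ equal $\bar a_k$ if $z$ lies in a $k$-cycle, and the identity matrix
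otherwise. In a $k$-cycle, put
\[
  a_k(x,z)=(D_x\Theta_k)^{-1}\,\alpha_{k-1}(z)\,(D_x\Theta_k)^{-T}.
\]
This is a polynomial of degree at most two in $g'(x\cdot\nu_{k-1})$, whose coefficients depend only
on the position of $z$ within its round. By \eqref{eq:phases}, the time average of $a_k(x,\cdot)$
over the cycle does not depend on $x$. We define $\bar a_k$ to be this average. By induction,
$|\bar a_k|\le\prod_{i\le k}(1+\lambda_i)^2\le4\Lambda_k^2$.

In a $k$-cycle beginning at time $z_0$, set $B_k(x,z)=\int_{z_0}^z(a_k(x,t)-\bar a_k)\,dt$. Outside
the $k$-cycles, set $B_k=0$. Then $B_k$ vanishes at both ends of each $k$-cycle, and
\begin{equation}\label{eq:B}
  |\nabla_x^nB_k|\lesssim T_k\Lambda_k^2\ell_k^{-n},\qquad n=0,1,2 .
\end{equation}

\medskip\noindent\textbf{Step 2.}
Define
\[
  w_k=\bigl(\dv_x(B_k\nabla_xU_k)\bigr)\circ\Psi_k^{-1},\qquad
  S_k=\bigl(\dv_x(\alpha_k\nabla_xU_k)\bigr)\circ\Psi_k^{-1}.
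\]
The function $w_k$ is periodic, continuous and piecewise smooth. In a $k$-cycle, the area-preserving
change of variables $\Theta_k$ gives $S_{k-1}=(\dv_x(a_k\nabla_xU_k))\circ\Psi_k^{-1}$. Hence, by
\eqref{eq:lagrange},
\[
  b\cdot\nabla w_k=S_{k-1}-S_k .
\]
This identity also holds outside the $k$-cycles, where both sides vanish. Since $S_0=\Delta_xU_0$ and
$S_K=0$, the function $w=\sum_{k=1}^Kw_k$ satisfies $b\cdot\nabla w=\Delta_xU_0$.

\medskip\noindent\textbf{Step 3.}
By \eqref{eq:B} and Lemma~\ref{lem:U}(i), we have
$|\nabla_x\dv_x(B_k\nabla_xU_k)|\lesssim T_k\Lambda_k\ell_k^{-2}$. Therefore
\[
  |\nabla_xw_k|\lesssim T_k\Lambda_k^2\ell_k^{-2}=4/m_k ,
\]
and summation over $k$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:existence}
For sufficiently large $k_0$ and every $K\in\N$, there exists a $b_K$-harmonic function $u_K$ with
periodic gradient that satisfies \eqref{eq:nondegenerate}.
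\end{proposition}

\begin{proof}
Let $\tilde u=U_0+w$ and $F=(\nabla_xU_0,0)$. Since $U_0=U_K\circ\Psi_K^{-1}$, we have
$b\cdot\nabla U_0=0$, and hence $b\cdot\nabla\tilde u=\Delta_xU_0=\dv F$. It follows that
$L_b\tilde u=\dv(\nabla\tilde u-F)$ and
\[
  |\partial_z\tilde u|\le|\Delta_xU_0|+|v|\,|\nabla_x\tilde u|\lesssim1/m_1 .
\]
Thus $|\nabla\tilde u-F|\le1/20$ for large $k_0$. Lemma~\ref{lem:correction} gives a harmonic
function $u_K$ with $\|\nabla u_K-F\|_{\mathrm{av}}\le1/10$. In particular, $|\nabla u_K-F|\le1/4$
outside a set of density at most $4/25$. Now \eqref{eq:nondegenerate} follows from
Lemma~\ref{lem:U}.
\end{proof}

From now on, $k_0$ is fixed and constants may depend on it.

\section{An oscillation inequality}\label{sec:oscillation}

This section bounds the increments of a solution at scale $p_k$ by its energy in a $k$-cycle. The
estimate will be needed in two situations, which we treat together.

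\begin{notation}\label{not:cases}
Let $b=b_K$, and assume one of the following.
\begin{enumerate}
\item[(A1)] $f=u_K$, and $\X=\R^2/p_K\Z^2$ with normalized Lebesgue measure.
\item[(A2)] $\X=\R^2$, and $f$ solves $\Delta f+b\cdot\nabla f=0$ in a half-space $\{z<z_*\}$, which
contains all times considered. For $n\le2$, the norms of $\nabla^nf(\cdot,z)$ in $L^1\cap L^\infty$
are bounded uniformly in $z$.
\end{enumerate}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\X)$. Put
$\delta_hf=f(\cdot+h,\cdot)-f$ for $h\in\R^2$ and, for $Q\subseteq\R^2$,
\[
  D(z,Q)=\sup_{h\in Q}\|\delta_hf(\cdot,z)\|,\qquad \omega(z)=\|\nabla f(\cdot,z)\|^2 .
\]
For a cycle $I$, let $\En(I)=\sum_J\sup_J\omega$, where $J$ runs over the subdivision of $I$ into
closed intervals of length one. Lastly, set
\[
  Q_k=\{h\in\R^2:|h\cdot\nu_k|\le A_k,\ |h\cdot\nu_{k-1}|\le p_k\}\supseteq[-p_k,p_k]^2 .
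\]
\end{notation}

Both $\sup_I\omega$ and $\int_I\omega$ are at most $\En(I)$. Conversely, \eqref{eq:interior} gives
\begin{equation}\label{eq:energy}
  \En([z_1,z_2])\lesssim\int_{z_1-2}^{z_2+2}\omega(z)\,dz .
\end{equation}

\subsection{Two elementary estimates}

In the next two lemmas, all maps of $\R^2$ are area-preserving diffeomorphisms that differ from the
identity by a $p_K\Z^2$-periodic function.

\begin{lemma}\label{lem:transport}
Let $J$ be a subinterval of a cycle $I$. Let $\Xi(x,z)=(\Xi_z(x),z)$ be smooth on $\R^2\times J$, with
$(D\Xi)b=b\circ\Xi$ and $|(D\Xi)^{\pm1}|\le\kappa$. Then $\phi=f\circ\Xi-f$ satisfies
\[
  \|\phi(\cdot,z')\|\le\|\phi(\cdot,z)\|+C\kappa\,\En(I)^{1/2},\qquad z,z'\in J .
\]
\end{lemma}

\begin{proof}
Since $\Xi$ preserves both $b$ and volume,
\[
  b\cdot\nabla\phi=\pm\bigl((\Delta f)\circ\Xi-\Delta f\bigr)=\dv F,\qquad
  F=\pm\bigl((D\Xi)^{-1}(\nabla f)\circ\Xi-\nabla f\bigr).
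\]
At each time, $\|F\|$ and $\|\nabla\phi\|$ are at most $2\kappa\,\omega^{1/2}$. Multiplication by
$2\phi$ and integration over $\X$ give
\[
  \frac{d}{dz}\bigl(\|\phi-F_3\|^2-\|F_3\|^2\bigr)=-2\langle\nabla\phi,F\rangle .
\]
Hence $\|\phi-F_3\|^2$ varies by at most $12\kappa^2\En(I)$ on $J$. Since
$\|F_3\|\le2\kappa\,\En(I)^{1/2}$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:variable}
If $\Phi(x)-x\in2Q_k$ for all $x$, then $\|f(\Phi(\cdot),z)-f(\cdot,z)\|\le10\,D(z,Q_k)$.
\end{lemma}

\begin{proof}
We suppress $z$ and write $D=D(z,Q_k)$. Let $\bar f(x)$ be the average of $f$ over $x+Q_k$. Then
$\|f\circ\Phi-\bar f\circ\Phi\|=\|f-\bar f\|\le D$. Moreover,
\[
  |\bar f(\Phi(x))-f(x)|^2\le\frac1{|Q_k|}\int_{3Q_k}|\delta_hf(x)|^2\,dh .
\]
As $\|\delta_hf\|\le3D$ for $h\in3Q_k$, this gives $\|\bar f\circ\Phi-f\|\le9D$.
\end{proof}

\subsection{Increments within a cycle}

The following proposition is the main result of this section.

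\begin{proposition}\label{prop:oscillation}
There exist constants $\Gamma_k\ge1$, independent of $K$ and $f$, with $\log\Gamma_k=O(k^2)$, such
that
\[
  D(z,Q_k)\le\Gamma_k\,\En(I)^{1/2}
\]
for every $k$-cycle $I$ and every $z\in I$.
\end{proposition}

\begin{proof}
For $k=0$, we can take $\Gamma_0=2$. Let $k\ge1$, assume the inequality for $k-1$, and put
\[
  q_k=\frac{p_k}{A_{k-1}N_k^{1/2}},\qquad
  H=\bigl((q_k+1)\Gamma_{k-1}+\lambda_k\bigr)\En(I)^{1/2}.
\]
We show in four steps that $D(z,Q_k)\lesssim H$ for $z\in I$. The words block and window refer to
level $k$.

\medskip\noindent\textbf{Step 1.}
Let $Q'=\{h:|h\cdot\nu_k|\le p_{k-1},\ |h\cdot\nu_{k-1}|\le p_k\}$. We claim that
\begin{equation}\label{eq:step1}
  D(z,Q')\lesssim H\qquad\text{for $z$ in a block.}
\end{equation}
The block contains a $(k-1)$-cycle $I'$ with $\En(I')\le\En(I)/N_k$. Let
$h\in p_{k-1}\Z\,\nu_{k-1}$ with $|h|\le p_k$. Then $h$ is a sum of $p_k/A_{k-1}$ elements of
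$Q_{k-1}$, so that $\|\delta_hf\|\le q_k\Gamma_{k-1}\En(I)^{1/2}$ at times in $I'$. Translation by
$h$ preserves $b$ throughout the block. By Lemma~\ref{lem:transport}, it follows that
$\|\delta_hf\|\lesssim H$ at all times in the block. Every element of $Q'$ is the sum of such a
vector $h$ and an element of $Q_{k-1}$. The inductive hypothesis for the $(k-1)$-cycle containing $z$
now gives \eqref{eq:step1}.

\medskip\noindent\textbf{Step 2.}
Let $z_1$ be the end of the first block of $I$, and $z_2$ the beginning of the second. We claim that
\begin{equation}\label{eq:step2}
  \|\delta_{r\nu_k}f(\cdot,z_2)\|\lesssim H\qquad\text{for }|r|\le A_k .
\end{equation}
The first two profiles are $g_k$ and $-g_k$. Hence the flow of $v$ from $z_1$ to $z\in[z_1,z_2]$ is
$x\mapsto x-\theta(z)g_k(x\cdot\nu_{k-1})\nu_k$, where $0\le\theta\le2$, $|\theta'|\lesssim1/W_k$,
$\theta(z_1)=0$ and $\theta(z_2)=2$. Let $0\le t\le p_k/8$. Conjugating the translation by
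$t\nu_{k-1}$ with this flow gives the maps
\[
  \Xi_z(x)=x+t\nu_{k-1}-\theta(z)\bigl(g_k(x\cdot\nu_{k-1}+t)-g_k(x\cdot\nu_{k-1})\bigr)\nu_k ,
\]
which satisfy the hypotheses of Lemma~\ref{lem:transport} with $\kappa\lesssim\lambda_k$. By that
lemma and \eqref{eq:step1} at time $z_1$, we have $\|f\circ\Xi-f\|\lesssim H$ at time $z_2$.

For the rest of this step, the time is $z_2$. On the set
$V=\{x:x\cdot\nu_{k-1}\in[p_k/8,p_k/4]+p_k\Z\}$, the map $\Xi_{z_2}$ is the translation by
$h=t\nu_{k-1}-2\lambda_kt\nu_k$. Thus $\|\mathbf 1_V\delta_hf\|\lesssim H$. The plane is covered by
eight translates $V+a$ with $a\in Q'$, and
\[
  \|\mathbf 1_{V+a}\delta_hf\|\le\|\mathbf 1_V\delta_hf\|+2\|\delta_af\|\lesssim H
\]
by \eqref{eq:step1}. Hence $\|\delta_hf\|\lesssim H$. Since $t\nu_{k-1}\in Q'$, this proves
\eqref{eq:step2} for $|r|\le A_k/4$, and the triangle inequality gives the general case.

\medskip\noindent\textbf{Step 3.}
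Translations by $p_{k-1}\Z\,\nu_k$ preserve $b$ throughout $I$. By Lemma~\ref{lem:transport}, the
estimate \eqref{eq:step2} therefore holds at all times in $I$ if $r\in p_{k-1}\Z$. Together with
\eqref{eq:step1}, this shows that $D(z,Q_k)\lesssim H$ for $z$ in a block.

\medskip\noindent\textbf{Step 4.}
Let $z$ lie in a window, let $z_0$ be the endpoint that this window shares with its block, and let
$h\in Q_k$. Conjugate the translation by $h$ with the flow of $v$ starting at time $z$. As in Step 2,
we obtain maps $\Xi_{z'}$, for $z'$ in the window, that satisfy the hypotheses of
Lemma~\ref{lem:transport} with $\kappa\lesssim\lambda_k$. Since the profile is $\lambda_k$-Lipschitz
and $\lambda_kp_k=A_k$, the displacement of $\Xi_{z_0}$ lies in $2Q_k$. By Step 3 and
Lemma~\ref{lem:variable}, we have $\|f\circ\Xi-f\|\lesssim H$ at time $z_0$.
Lemma~\ref{lem:transport} then gives $\|\delta_hf(\cdot,z)\|\lesssim H$.

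\medskip
We can thus take $\Gamma_k=C((q_k+1)\Gamma_{k-1}+\lambda_k)$. For $k\ge2$, the definitions give
\[
  \frac{p_k}{A_{k-1}}=\frac{2^6\lambda_k^3}{\lambda_{k-1}^2},\qquad
  N_k\ge\frac{2^7\lambda_k^4}{m_k\lambda_{k-1}^2},\qquad
  q_k^2\le32\,m_k\Bigl(\frac{\lambda_k}{\lambda_{k-1}}\Bigr)^2\le32\,m_k^5 .
\]
Since $\log m_k=O(k)$ and $\log\lambda_k=O(k^2)$, it follows that $\log\Gamma_k=O(k^2)$.
\end{proof}

\begin{corollary}\label{cor:increments}
Assume {\rm(A1)}. If $z,z'$ lie in a $k$-cycle $I$, $|z-z'|\le p_k$ and $h\in[-p_k,p_k]^2$, then
\[
  \|f(\cdot+h,z')-f(\cdot,z)\|\lesssim\Gamma_k\,\En(I)^{1/2}.
\]
\end{corollary}

\begin{proof}
Put $H=\Gamma_k\En(I)^{1/2}$. Let $\varphi$ be a smooth probability density supported in
$[-p_k,p_k]^2$ with $\|\nabla\varphi\|_{L^1}\lesssim1/p_k$, and let $\bar f$ be the convolution of
$f$ and $\varphi$ in the variable $x$. By Proposition~\ref{prop:oscillation}, both $\|f-\bar f\|$ and
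$\|\delta_hf\|$ are at most $H$ on $I$. The equation reads
$\partial_z(f-\partial_zf)=\dv_x(\nabla_xf-fv)$. Using $\dv_xv=0$, we obtain
\[
  \partial_z(\bar f-\partial_z\bar f)(x,z)
  =\int\nabla\varphi(a)\cdot\bigl(\nabla_xf(x-a,z)-\delta_{-a}f(x,z)\,v(x-a,z)\bigr)\,da .
\]
The right-hand side has norm $\lesssim H/p_k$, and $\|\partial_z\bar f\|\le H$. Integration from $z$
to $z'$ gives $\|\bar f(\cdot,z')-\bar f(\cdot,z)\|\lesssim H$, which implies the claim.
\end{proof}

\section{Pointwise growth}\label{sec:growth}

In this section, we pass from averaged to pointwise bounds and prove Theorem~\ref{thm:sharp}.

\subsection{A mean value inequality}

For $1\le k\le K$, we call a point $(x_0,z_0)$ \emph{$k$-good} if $[z_0-p_k,z_0+p_k]$ is contained
in a block of a $k$-cycle. We also set $R_k=p_k/32$.

\begin{lemma}\label{lem:meanvalue}
Let $0<\eps<1/4$, and let $k$ be sufficiently large in terms of $\eps$. If $K\ge k$, the point $y_0$
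is $k$-good and $u$ is $b_K$-harmonic, then
\[
  \sup_{y_0+[-R_k,R_k]^3}u^2\le C_\eps R_k^{4\eps-3}\int_{y_0+[-p_k,p_k]^3}\bigl(u^2+|\nabla u|^2\bigr).
\]
\end{lemma}

\begin{proof}
We translate so that $y_0=0$, write $R=R_k$, and fix $y=(x_*,z_*)\in[-R,R]^3$. Let $Y_t$ solve
$dY_t=-b(Y_t)\,dt+\sqrt2\,d\beta_t$ with $Y_0=y$, where $\beta$ is a Brownian motion in $\R^3$. The
third coordinate of $Y_t$ is a Brownian motion with drift $-1$. Hence the expected occupation measure
of $Y$ is locally finite, and its density $G$ satisfies
\[
  \Delta G+b\cdot\nabla G=0\ \text{ off }y,\qquad
  \int_{\R^2}G(x,z)\,dx=1\ \text{ for }z<z_* .
\]
By Dynkin's formula, $\varphi(y)=-\int G\,L_b\varphi$ for $\varphi\in C_c^\infty(\R^3)$. By
\eqref{eq:interior}, the function $f=G$ satisfies (A2) in the half-space $\{z<z_*-4\}$.

\medskip\noindent\textbf{Step 1.}
We show that $M(z):=\|G(\cdot,z)\|^2$ satisfies
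\begin{equation}\label{eq:green}
  M(z)\le C_\eps R^{4\eps-2}\qquad\text{for }z\le-3R .
\end{equation}
Multiplying the equation by $G$ and integrating in $x$ shows that $\mu:=M+M'$ satisfies
$\mu'=2\omega$ for $z\le-2R$. In particular, $\mu$ is nondecreasing. Since $M$ and $\mu$ are bounded,
\[
  0\le M(z)=\int_{-\infty}^ze^{t-z}\mu(t)\,dt\le\mu(z)\le2M(z)+\omega(z).
\]
It also follows that $2\int_{-\infty}^z\omega\le\mu(z)$.

Let $j$ be maximal with $T_j\le R^{1-\eps}$, so that $j\le k-1$. By \eqref{eq:logs} and
Proposition~\ref{prop:oscillation}, we have $p_j\ge R^{1-2\eps}$ and $\Gamma_j^2\le R^{\eps/2}$ for
large $k$. Put $n=\lceil4/\eps\rceil$ and $z_i=-2R-iR/n$ for $0\le i\le n$. The interval $[-3R,-2R]$
is covered by $(k-1)$-cycles, whose length is $o(R)$, and at least half of each of them is covered by
$j$-cycles. Thus $[z_{i+1},z_i-2]$ contains at least $R^\eps/(4n)$ cycles of level $j$. By
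\eqref{eq:energy}, one of these, say $I$, satisfies $\En(I)\lesssim nR^{-\eps}\mu(z_i)$.

Fix $z\in I$, and let $\bar G(x)$ be the average of $G(\cdot,z)$ over $x+Q_j$. Then
$\|\bar G\|^2\le|Q_j|^{-1}\le p_j^{-2}$, and Proposition~\ref{prop:oscillation} gives
$\|G(\cdot,z)-\bar G\|^2\le\Gamma_j^2\En(I)$. Consequently,
\[
  \mu(z_{i+1})\le2M(z)+\omega(z)\lesssim R^{4\eps-2}+nR^{-\eps/2}\mu(z_i).
\]
Since $\mu(z_0)\lesssim1$, iteration gives $\mu(-3R)\le C_\eps R^{4\eps-2}$, which proves
\eqref{eq:green}.

\medskip\noindent\textbf{Step 2.}
Let $\eta$ be a smooth function that equals $1$ on $[-20R,20R]^2\times[-3R,3R]$, is supported in
$[-21R,21R]^2\times[-4R,4R]$, and satisfies $|\nabla\eta|+|\nabla^2\eta|\lesssim1/R$. Let $\Sigma$ be
the $2$-neighborhood of $\supp\nabla\eta\cap\{z>-3R\}$.

Suppose that $Y_t\in\Sigma$. If $t\le10R$, then $\sqrt2|\beta_t|\ge R$, because $|v|\le1$ and the
vertical drift of $Y$ is $-1$. If $t\ge10R$, then the third coordinate shows that
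$\sqrt2|\beta_t|\ge t/2$. It follows that
$\int_\Sigma G=\int_0^\infty\PP(Y_t\in\Sigma)\,dt\lesssim e^{-cR}$ for some $c>0$. Combining this
with \eqref{eq:interior} and \eqref{eq:green}, we obtain
\[
  \int_{\supp\nabla\eta}G^2\le C_\eps R^{4\eps-1}.
\]
The function $L_b(\eta u)$ is supported in $\supp\nabla\eta$ and is bounded by
$CR^{-1}(|u|+|\nabla u|)$. The claim follows from $u(y)=-\int G\,L_b(\eta u)$ and the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{The critical exponent}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $u_K$ be given by Proposition~\ref{prop:existence}, let $y_K$ be uniform in a period cell, and
let $\mathcal G_k$ be the event that $y_K$ is $k$-good. The windows of level $i$ fill a proportion
$2/m_i$ of each $i$-cycle. Hence, for $K\ge k$,
\[
  \PP(\mathcal G_k^c)\le\sum_{i\ge k}\frac2{m_i}+\frac{2p_k}{W_k}\lesssim2^{-k}.
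\]
Let $y\in[-p_k,p_k]^3$. By Corollary~\ref{cor:increments}, \eqref{eq:energy} and
\eqref{eq:nondegenerate},
\[
  \E\bigl[\mathbf 1_{\mathcal G_k}|u_K(y_K+y)-u_K(y_K)|^2\bigr]
  \lesssim\Gamma_k^2\,\frac{T_k}{T_K}\sum_I\En(I)\lesssim\Gamma_k^2T_k ,
\]
where $I$ runs over the $k$-cycles in one period. By \eqref{eq:logs}, we have
$\Gamma_k^2T_k=R_k^{1+o(1)}$.

Fix $0<\eps<1/4$. We apply Lemma~\ref{lem:meanvalue} to $u_K-u_K(y_K)$ and use Markov's inequality.
For all large $k$ and all $K\ge k$, this gives
\[
  \PP\Bigl(\,\sup_{y\in[-R_k,R_k]^3}|u_K(y_K+y)-u_K(y_K)|>R_k^{1/2+3\eps}\Bigr)
  \le C\,2^{-k}+C_\eps R_k^{-\eps}.
\]
The condition on the left is open in $C^\infty_{\mathrm{loc}}$. The same bound therefore holds for a
limit $(b,u)$ provided by Lemma~\ref{lem:limit}. By the Borel--Cantelli lemma, almost surely,
$|u|\le R_k^{1/2+3\eps}$ on $[-R_k,R_k]^3$ for all large $k$. Since $R_{k+1}=R_k^{1+o(1)}$ and $\eps$
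can be taken along a null sequence, the asserted growth bound holds almost surely. It thus holds
almost surely in almost every ergodic component. By Lemma~\ref{lem:limit}, one of these components
has all the required properties.
\end{proof}

\section{Centered drifts in the plane}\label{sec:plane}

This section proves Theorem~\ref{thm:plane}; it is independent of
Sections~\ref{sec:cycles}--\ref{sec:growth}. We write $y=(y_1,y_2)$, denote the standard basis by
$e_1,e_2$, and let $\nabla^\perp=(-\partial_2,\partial_1)$. If $b=\nabla^\perp\psi$, then
\[
  L_bu=\dv(\nabla u+\psi\nabla^\perp u).
\]
Let $M_Rf(y)$ denote the average of $f$ over $y+[0,R]^2$. The next lemma makes the mean gradient of a
harmonic function arbitrarily small, while nearly preserving the gradient up to sign.

\begin{lemma}\label{lem:fold}
Let $\psi$ and $\chi$ be smooth and $p\Z^2$-periodic, and let $u=\xi y_1+\chi$ be
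$\nabla^\perp\psi$-harmonic. Let $\eps>0$, $n\in\N$ and $R_0>0$. Then there exist a multiple $p'$ of
$p$ and smooth $p'\Z^2$-periodic functions $\psi'$ and $\chi'$ such that $u'=\xi'y_2+\chi'$ is
$\nabla^\perp\psi'$-harmonic for some $\xi'\in(0,\eps]$, and
\begin{enumerate}
\item[(i)] $\|\nabla\psi'-\nabla\psi\|_{C^n}\le\eps$;
\item[(ii)] $\bigl\||\nabla u'|-|\nabla u|\bigr\|_{\mathrm{av}}\le\eps$;
\item[(iii)] $\|M_R\nabla u'\|_{\mathrm{av}}\le\|M_R\nabla u\|_{\mathrm{av}}+2\eps$ for $0<R\le R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $J=\nabla u+\psi\nabla^\perp u$ is periodic and divergence-free, so that
$J=\bar J+\nabla^\perp H$ with $\bar J$ constant and $H$ periodic. Choose $\xi'>0$ with
$\xi'(1+\|\psi\|_\infty)\le\eps/4$, and put $q=\bar J_1/\xi'$.

Let $p'$ be a large multiple of $p$. Let $\sigma(y_1)$ be the $p'$-periodic function that equals $1$
on $(0,p'/2)$ and $-1$ on $(p'/2,p')$, and let $s(y_1)$ be its mollification at scale $r$. We fix $r$
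so large, independently of $p'$, that $\psi'=\psi+qs$ satisfies (i). Let $S$ be a periodic primitive
of $s$, and set
\[
  \tilde u=s\chi+\xi S(y_1)+\xi'y_2,\qquad
  J_0=\nabla^\perp(sH)+s\bar J_2e_2+q\nabla^\perp u .
\]
The field $J_0$ is divergence-free. Hence $L_{\nabla^\perp\psi'}\tilde u=\dv f$, where
$f=\nabla\tilde u+\psi'\nabla^\perp\tilde u-J_0$. On the strips where $s=\sigma$, we have
$\nabla\tilde u=\sigma\nabla u+\xi'e_2$ and
\[
  \nabla\tilde u+\psi'\nabla^\perp\tilde u
  =\sigma J+q\nabla^\perp u-\sigma q\xi'e_1+\xi'(e_2-\psi e_1)=J_0+\xi'(e_2-\psi e_1).
\]
Thus $|f|$ and $|\nabla\tilde u-\sigma\nabla u|$ are at most $\eps/4$ on these strips. On the
complement, which has density $O(r/p')$, both are bounded independently of $p'$. For large $p'$,
Lemma~\ref{lem:correction} therefore gives a harmonic function $u'$ of the required form with
$\|\nabla u'-\sigma\nabla u\|_{\mathrm{av}}\le\eps$. This implies (ii). It also implies (iii) for
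large $p'$, because $M_R(\sigma\nabla u)=\sigma M_R\nabla u$ outside a set of density $O(R_0/p')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
We may assume that $\delta\le1/10$. Start from $\psi_0=0$, $u_0=y_1$ and $p_0=1$. For $k\ge1$, obtain
$(\psi_k,u_k,p_k)$ from $(\psi_{k-1},u_{k-1},p_{k-1})$ by Lemma~\ref{lem:fold}, with
$\eps=2^{-k}\delta$, $n=k$ and $R_0=p_{k-1}$. For even $k$, the lemma is applied in coordinates
rotated by a right angle.

By (i), the drifts $b_K=\nabla^\perp\psi_K$ have uniform bounds, satisfy $|b_K|\le\delta$, and
converge uniformly. Each of them is periodic with mean zero, so that
$\sup_K\|M_Rb_K\|_\infty\to0$ as $R\to\infty$. By (ii), we have
$\||\nabla u_K|-1\|_{\mathrm{av}}\le1/10$, which implies \eqref{eq:nondegenerate}. Since
$|M_{p_k}\nabla u_k|\le2^{-k}\delta$, property (iii) gives
\[
  \|M_{p_k}\nabla u_K\|_{\mathrm{av}}\le3\cdot2^{-k}\delta\qquad\text{for }K\ge k .
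\]
These bounds pass to a limit $(b,u)$ provided by Lemma~\ref{lem:limit}. They show that $b(0)$ and
$\nabla u(0)$ have mean zero in almost every ergodic component. Choose such a component in which $u$
is nonconstant and $\E|\nabla u(0)|^2<\infty$.

It remains to prove sublinearity. Let $u^R=R^{-1}u(R\,\cdot)-c_R$, where $c_R$ is chosen so that
$u^R$ has mean zero on $B_2(0)$. By the ergodic theorem, almost surely, $\nabla u^R\to0$ weakly in
$L^2(B_2(0))$ as $R\to\infty$. Hence $u^R\to0$ strongly in $L^2(B_2(0))$. By Fubini's theorem, there
are circles about $0$, with radii in $[1,2]$, on which $u^R$ tends to zero in $L^2$ and is bounded in
$H^1$. On these circles, $u^R$ tends to zero uniformly. The maximum principle gives
$\sup_{B_1(0)}|u^R|\to0$, and thus $u(y)=o(|y|)$.
\end{proof}

\appendix

\section{Postponed proof}\label{sec:appendix}

This section adapts the entropy argument of \cite{BDKY} to diffusions.

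\begin{proof}[Proof of Proposition~\ref{prop:liouville}]
Let $P_n(y,y')$ be the transition density at time $n\in\N$ of the diffusion generated by $L_b$. Since
$b$ is bounded, these densities are positive and uniformly bounded, and
$\int|y|^2P_n(0,y)\,dy\lesssim n^2$. Hence the entropies
$H_n=-\E\int P_n(0,y)\log P_n(0,y)\,dy$ satisfy $-C\le H_n\le d\log n+C$. For $n\ge2$, put
\[
  I_n=\iint P_1(0,y)P_{n-1}(y,y')\log\frac{P_{n-1}(y,y')}{P_n(0,y')}\,dy'\,dy\ \ge0 .
\]
Since $\dv b=0$, we have $\int P_1(y,0)\,dy=1$. Together with stationarity, this shows that the drift
seen from the position of the diffusion at time $1$ has the same law as $b$. Therefore
$\E I_n=H_n-H_{n-1}$, and so $\liminf_nn\,\E I_n\le d$. By Fatou's lemma, $\liminf_nnI_n<\infty$
almost surely.

Fix a drift with this property, and let $u$ be $b$-harmonic with $u(y)=o(|y|^{1/2})$. By It\^o's
formula, $u(y)=\int P_n(y,y')u(y')\,dy'$ for all $n$. For probability densities $P$ and $Q$,
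\[
  \Bigl|\int(P-Q)u\Bigr|^2\le\int\bigl(\sqrt P-\sqrt Q\bigr)^2\cdot2\int(P+Q)u^2
  \le\int P\log\frac PQ\cdot2\int(P+Q)u^2 .
\]
We apply this with $P=P_{n-1}(y,\cdot)$ and $Q=P_n(0,\cdot)$. The Cauchy--Schwarz inequality then
gives
\[
  \Bigl(\int P_1(0,y)\,|u(y)-u(0)|\,dy\Bigr)^2\le4I_n\int P_n(0,y)\,u(y)^2\,dy=I_n\cdot o(n).
\]
The right-hand side tends to zero along a subsequence. Since $P_1>0$, the function $u$ is constant.
\end{proof}

\end{document}
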